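\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SGr}{S_2Gr}
\DeclareMathOperator{\Hom}{Hom}
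\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title{The cohomology ring of odd biisotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a general pencil of skew-symmetric forms on $\CC^{2n+1}$, the $k$-dimensional subspaces on which the whole pencil vanishes form a smooth Fano variety $\SGr(k,2n+1)$. Fonarev and Kuznetsov proved that it has the Betti numbers of $\Gr(k,2n+2-k)$, and they raised the question of determining its integral cohomology ring. We answer this question for all $k$ and $n$: we show that the ring is generated by the Chern classes of the tautological bundle, and we give an explicit $\ZZ$-basis and an explicit presentation over $\ZZ$. For $k=n$ we also obtain a closed formula for all the structure constants.
\end{abstract}

\section{Introduction}

The integral cohomology of a Grassmannian is generated by the Chern classes of the tautological bundle, it has a basis indexed by partitions, and its relations are explicit. Similar statements hold for the variety of subspaces which are isotropic for one symplectic form (see for instance \cite{BKT}). Both varieties are homogeneous, and the proofs rely on Schubert calculus.

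When a second skew-symmetric form is imposed, homogeneity is in general lost, and the outcome depends on the parity of the dimension of the vector space. In even dimension the Chern classes need not generate the cohomology: two general forms on $\CC^4$ cut out $\PP^1\times\PP^1$ inside $\Gr(2,4)$. In odd dimension one obtains the \emph{odd biisotropic symplectic Grassmannians} $\SGr(k,2n+1)$, introduced by Kuznetsov in \cite{Ku}. They are Fano varieties on which a two-dimensional torus acts with isolated fixed points. By matching their Bia{\l}ynicki-Birula cells with Schubert cells, Fonarev and Kuznetsov \cite{FK} showed that they have the same cohomology groups as the ordinary Grassmannians $\Gr(k,2n+2-k)$. They left open the determination of the ring $\HHH^*(\SGr(k,2n+1),\ZZ)$.

In this paper we determine this ring for all $k$ and $n$. Our first result (Theorem \ref{thmbasis}) attaches to each partition $\kappa$ with at most $k$ parts of size at most $2n+2-2k$ an explicit polynomial $\tau_\kappa$ of degree $|\kappa|$ in the Chern classes of the tautological bundle, and shows that these polynomials form a $\ZZ$-basis. In particular, the restriction from $\Gr(k,2n+1)$ is surjective over $\ZZ$, and we recover the Betti numbers of \cite{FK}. Our second result (Theorem \ref{thmpres}) is a presentation of the ring over $\ZZ$. Once the primes $p\leq n+1$ are inverted, $k$ relations are enough and the ring is a complete intersection (Theorem \ref{thmci}).

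The proofs rest on one observation. If symmetric polynomials are sorted by the number of variables which occur with an odd exponent, then the intersection form splits as an orthogonal sum. The summands are, up to sign, the intersection forms of the fixed components of a one-dimensional torus (Lemma \ref{lemsplit}). These components are quiver Grassmannians for the Kronecker quiver. We study them through the class of their diagonal. This method is due to Ellingsrud and Str{\o}mme \cite{ES}, and it was applied to quiver Grassmannians of rigid representations in \cite{CEFR}, where it gives generators for the Chow ring. Here we need to extract from it a basis and the relations as well.

As an application, we write down the whole multiplication table when $k=n$ (Theorem \ref{thmmax}). In this case our basis is self-dual and the non-zero structure constants are trinomial coefficients.

Section \ref{secgeom} introduces the varieties, the torus action and the fixed components. In Section \ref{seccohom} we deal first with the cohomology of the fixed components, then we prove the main theorems, and we end with the case $k=n$.

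\section{Odd biisotropic Grassmannians}\label{secgeom}

We work over $\CC$. Cohomology has integer coefficients unless stated otherwise, and the \emph{degree} of a class in $\HHH^{2d}$ is $d$. The notation $\lambda\subset a\times c$ means that $\lambda$ is a sequence of integers $c\geq\lambda_1\geq\dots\geq\lambda_a\geq0$. We denote by $e_j$, $h_j$ and $m_\lambda$ the elementary, complete and monomial symmetric polynomials. For a vector bundle $\mathcal F$, we let $m_\lambda(\mathcal F)$ be the value of $m_\lambda$ on the Chern roots of $\mathcal F$, and we set $c_\lambda(\mathcal F)=\prod_i c_{\lambda_i}(\mathcal F)$. Finally, $[M]f$ is the coefficient of the monomial $M$ in the polynomial $f$.

A pencil of skew-symmetric forms on a vector space $V$ of dimension $2n+1$ is \emph{non-degenerate} if all its non-zero members have rank $2n$. This is an open condition, and by Kronecker's classification there is exactly one such pencil up to isomorphism (see \cite[Section 2.1]{Ku}). We will use the following model. Let $P_d\subset\CC[t]$ be the space of polynomials of degree at most $d$, with $P_{-1}=0$. Then $V=P_{n-1}\oplus P_n^*$, and the pencil is spanned by
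\[
\sigma_j(f+\beta,f'+\beta')=\beta'(t^jf)-\beta(t^jf'),\qquad j=0,1.
\]

\begin{definition}
For $1\leq k\leq n$, the odd biisotropic Grassmannian $X=\SGr(k,2n+1)$ is the zero locus in $\Gr(k,V)$ of the section $(\sigma_0,\sigma_1)$ of $(\wedge^2\cU^*)^{\oplus2}$, where $\cU$ is the tautological bundle.
\end{definition}

Throughout the paper we set
\[
r=n+1-k\geq1.
\]
The bundle $(\wedge^2\cU^*)^{\oplus2}$ is globally generated and the pencil is general. Hence $X$ is smooth of pure dimension $2kr$, and $K_X=\cO(-2r-1)$ by adjunction.

\begin{example}
For $k=1$ we get $\PP^{2n}$. For $k=2$ we get a linear section of codimension two of $\Gr(2,2n+1)$; the smallest one is the quintic del Pezzo fourfold.
\end{example}

Let $\Lambda=\ZZ[x_1,\dots,x_k]^{\mathfrak S_k}=\ZZ[c_1,\dots,c_k]$, where $c_j=e_j(x_1,\dots,x_k)$. Evaluation on the Chern roots of $\cU^*$ gives a ring homomorphism $\Lambda\to\HHH^*(X)$. We use the same symbol for a polynomial and for its image.

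\begin{lemma}\label{lemintX}
For every $f\in\Lambda$,
\[
\int_Xf=\frac1{k!}\,[x_1^{2n}\cdots x_k^{2n}]\ f\prod_{i\neq j}(x_i^2-x_j^2).
\]
\end{lemma}

\begin{proof}
Recall the classical formula, which is immediate on Schur polynomials:
\begin{equation}\label{eqintGr}
\int_{\Gr(k,N)}f=\frac1{k!}\,[x_1^{N-1}\cdots x_k^{N-1}]\ f\prod_{i\neq j}(x_i-x_j).
\end{equation}
We apply it with $N=2n+1$ to the product of $f$ with the class of $X$, which is $\prod_{i\neq j}(x_i+x_j)$.
\end{proof}

\subsection{The torus action on $\SGr(k,2n+1)$}

Let $\beta_0,\dots,\beta_n$ be the basis of $P_n^*$ dual to $1,t,\dots,t^n$. An element $(s_1,s_2)$ of the torus $T=(\CC^*)^2$ acts on $V$ by multiplying $t^i\in P_{n-1}$ by $s_1s_2^i$ and $\beta_i$ by $s_2^{-i}$. This action rescales $\sigma_0$ and $\sigma_1$, so it preserves $X$.

We will use the following consequence of the Bia{\l}ynicki-Birula decomposition \cite{BB}. If a torus acts on a smooth projective variety with finitely many fixed points, then the variety is paved by affine spaces, one for each fixed point. Its cohomology is therefore free, of rank equal to the number of fixed points, and it coincides with the Chow ring.

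\begin{lemma}[see also \cite{FK}]\label{lemrankX}
The group $\HHH^*(X)$ is free of rank $\binom{k+2r}{k}$.
\end{lemma}

\begin{proof}
The weights of $T$ on $V$ are distinct, so the fixed points are coordinate subspaces. In the list $\beta_0,1,\beta_1,t,\dots,t^{n-1},\beta_n$, two vectors are orthogonal for the whole pencil unless they are adjacent. There are $\binom{2n+2-k}{k}=\binom{k+2r}{k}$ ways to choose $k$ pairwise non-adjacent vectors.
\end{proof}

\subsection{The fixed components}

A point $U\in X$ is fixed by the first factor of $T$ if and only if $U=A\oplus W^\perp$, where $A\subset P_{n-1}$ and $W\subset P_n$ satisfy $A+tA\subset W$. This leads to the following definition.

\begin{definition}
Fix $r\geq1$. For $a,b\geq0$, and with $k=a+b$ and $n=k+r-1$, we set
\[
F(a,b)=\{(A,W)\in\Gr(a,P_{n-1})\times\Gr(a+r,P_n)\mid A+tA\subset W\}.
\]
We denote by $\cA$ and $\cW$ the tautological bundles, and we set
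\[
\cQ=P_n/\cW,\qquad \cE=\cW/t\cA .
\]
\end{definition}

The bundles $\cA$, $\cQ$, $\cE$ have ranks $a$, $b$, $r$, and their sum is trivial in K-theory. We give $F(a,b)$ the scheme structure of the zero locus of the natural section of $(\cA^*\otimes\cQ)^{\oplus2}$ over the product of the two Grassmannians. The next lemma expresses the rigidity of the Kronecker module $P_{n-1}\rightrightarrows P_n$.

\begin{lemma}\label{lemdelta}
For any two points $(A,W)$ and $(A',W')$ of $F(a,b)$, the map
\[
\delta:\Hom(A,P_{n-1}/A')\oplus\Hom(W,P_n/W')\to\Hom(A,P_n/W')^{\oplus2}
\]
which sends $(\varphi,\psi)$ to the pair of maps $f\mapsto\psi(t^jf)-t^j\varphi(f)$, $j=0,1$, is surjective.
\end{lemma}

\begin{proof}
The map $\delta$ is a quotient of the map $\End(P_{n-1})\oplus\End(P_n)\to\Hom(P_{n-1},P_n)^{\oplus2}$ defined by the same formula. If $(\varphi,\psi)$ lies in the kernel of the latter, then $\varphi$ is the restriction of $\psi$, and $\psi(t^i)=t^i\psi(1)$ for $0\leq i\leq n$. Taking $i=n$ shows that $\psi(1)$ is a constant. Thus the kernel has dimension $1=n^2+(n+1)^2-2n(n+1)$, and surjectivity follows.
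\end{proof}

For $k=a+b$, let $\Lambda_a=\ZZ[u_1,\dots,u_k]^{\mathfrak S_a\times\mathfrak S_b}$. We define a ring homomorphism
\[
\Psi_a:\Lambda_a\to\HHH^*(F(a,b))
\]
by sending $u_1,\dots,u_a$ to the Chern roots of $\cA$, and $u_{a+1},\dots,u_k$ to those of $\cQ$. Inside $\Lambda_a$, the symbol $h_j$ will always stand for $h_j(u_1,\dots,u_k)$. Since $c(\cA^*)c(\cQ^*)c(\cE^*)=1$, we have
\begin{equation}\label{eqhj}
\Psi_a(h_j)=c_j(\cE^*)\quad\mbox{for all }j.
\end{equation}

\begin{lemma}\label{lemF}
The scheme $F=F(a,b)$ is smooth of pure dimension $D=a(r-1)+br$. Its cohomology is free of rank
\[
\rho(a,b)=\binom{a+r-1}{a}\binom{b+r}{b},
\]
and for every $g\in\Lambda_a$,
\[
\int_F\Psi_a(g)=\frac{(-1)^{a(r+1)}}{a!\,b!}\,[u_1^{n-1}\cdots u_a^{n-1}u_{a+1}^n\cdots u_k^n]\ g\prod_{i\neq j}(u_i-u_j).
\]
\end{lemma}

\begin{proof}
At a point of $F$, the differential of the defining section is, up to sign, the map $\delta$ with $(A',W')=(A,W)$. Hence $F$ is smooth of dimension $a(n-a)+b(n+1-b)-2ab=D$.

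Next we count the fixed points of the action which rescales $t$ (this count goes back to \cite{CZ}). At a fixed point, $A$ and $W$ are spanned by monomials. Join $t^i$ to $t^{i+1}$ whenever $t^i\in A$. This divides the $a+r$ monomials of $W$ into $r$ blocks of consecutive ones. The sizes of the blocks can be chosen in $\binom{a+r-1}{a}$ ways, and the $b$ monomials outside $W$ can be distributed among the $r+1$ gaps in $\binom{b+r}{b}$ ways.

Finally, the Chern roots of $\cA^*$ are $-u_1,\dots,-u_a$, so the class of $F$ in $\Gr(a,P_{n-1})\times\Gr(b,P_n^*)$ is
\[
\prod_{i\leq a<j}(u_j-u_i)^2=(-1)^{ab}\prod_{i\leq a<j}(u_i-u_j)(u_j-u_i).
\]
Applying \eqref{eqintGr} on both factors gives the stated formula, with sign $(-1)^{ab+a(n-1)}=(-1)^{a(r+1)}$.
\end{proof}

The following lemma allows us to argue by induction on $b$, with $a$ and $r$ fixed.

\begin{lemma}\label{lemsection}
If $b=0$, then $F(a,0)=\Gr(a,a+r-1)$ and $c_r(\cE)=0$. If $b\geq1$, there is an embedding $\iota:F(a,b-1)\to F(a,b)$ whose image has class $c_r(\cE^*)$, and $\iota^*$ preserves the Chern classes of $\cA$, $\cE$ and $\cQ$.
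\end{lemma}

\begin{proof}
Evaluation at $t=0$ is a map $\cW\to\cO$ which vanishes on $t\cA$, so it defines a section of $\cE^*$. If $b=0$, then $W=P_n$ and this section has no zeros. If $b\geq1$, its zero scheme is defined by $\cW\subset tP_{n-1}$, which forces $\cA\subset tP_{n-2}$. Division by $t$ identifies this scheme with $F(a,b-1)$, which is smooth of codimension $r$. The bundles $\cA$, $\cE$, $\cQ$ restrict to $\cA$, $\cE$, $\cQ\oplus\cO$.
\end{proof}

\section{Cohomology of odd biisotropic Grassmannians}\label{seccohom}

In this section we compute the ring $\HHH^*(X)$. We find a basis of $\HHH^*(F(a,b))$ and transport it to $X$; then we do the same for the relations.

\subsection{Warm-up: the fixed components}

Let $F=F(a,b)$. For $\lambda\subset a\times(r-1)$ and $\mu\subset b\times r$, let $\lambda^\vee$ and $\mu^\vee$ be the complementary partitions, whose parts are the $r-1-\lambda_i$ and the $r-\mu_j$. We consider the following classes on $F$:
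\[
\alpha_{\lambda,\mu}=m_\lambda(\cA^*)\,c_\mu(\cE^*),\qquad
\alpha'_{\lambda,\mu}=c_{\lambda^\vee}(\cE)\,m_{\mu^\vee}(\cQ).
\]
Let $p_1,p_2$ be the projections of $F\times F$. We write $\cA_i,\cW_i,\cE_i,\cQ_i$ for the pullbacks of our bundles by $p_i$.

\begin{lemma}\label{lemdiag}
The class of the diagonal $\Delta\subset F\times F$ satisfies
\[
[\Delta]\equiv\sum_{\lambda,\mu}p_1^*\alpha_{\lambda,\mu}\cdot p_2^*\alpha'_{\lambda,\mu}
\]
modulo the ideal generated by $c_r(\cE_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemdelta}, the kernels of the maps $\delta$ form a vector bundle $\cK$ of rank $D$ on $F\times F$. The natural maps $A\to P_{n-1}/A'$ and $W\to P_n/W'$ define a section of $\cK$, whose zero scheme is $\Delta$. Hence $[\Delta]=c_D(\cK)$, as in \cite{CEFR}.

In K-theory we have $\cW_1=\cA_1+\cE_1$ and $n-\cA_2-\cQ_2=\cE_2-1$. Therefore
\begin{align*}
\cK&=\cA_1^*\otimes(n-\cA_2)+\cW_1^*\otimes\cQ_2-2\,\cA_1^*\otimes\cQ_2\\
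&=\cA_1^*\otimes(\cE_2-1)+\cE_1^*\otimes\cQ_2 .
\end{align*}
Let $y_i$ be the Chern roots of $\cA_1^*$ and $z_j$ those of $\cQ_2$. Then
\[
c(\cK)=\prod_{i=1}^a\Big(\sum_{l=0}^rc_l(\cE_2)(1+y_i)^{r-1-l}\Big)\prod_{j=1}^b\Big(\sum_{l=0}^rc_l(\cE_1^*)(1+z_j)^{r-l}\Big).
\]
Modulo $c_r(\cE_2)$ we can drop the terms with $l=r$ from the first product. What remains is a polynomial of degree at most $D$, whose part of degree $D$ is
\[
\prod_{i=1}^a\Big(\sum_{l=0}^{r-1}c_l(\cE_2)\,y_i^{r-1-l}\Big)\prod_{j=1}^b\Big(\sum_{l=0}^rc_l(\cE_1^*)\,z_j^{r-l}\Big).
\]
Expanding the two products gives the result.
\end{proof}

\begin{proposition}\label{propbasisF}
The classes $\alpha_{\lambda,\mu}$, for $\lambda\subset a\times(r-1)$ and $\mu\subset b\times r$, form a $\ZZ$-basis of $\HHH^*(F(a,b))$.
\end{proposition}

\begin{proof}
There are $\rho(a,b)$ such classes, so by Lemma \ref{lemF} it is enough to show that they span. Let $\xi\in\HHH^*(F)$. If $c_r(\cE)\,\xi=0$, then Lemma \ref{lemdiag} gives
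\[
\xi=p_{1*}([\Delta]\cdot p_2^*\xi)=\sum_{\lambda,\mu}\Big(\int_F\xi\,\alpha'_{\lambda,\mu}\Big)\alpha_{\lambda,\mu}.
\]
By Lemma \ref{lemsection}, this settles the case $b=0$.

Suppose now that $b\geq1$. By induction, the classes $\iota^*\alpha_{\lambda,\mu}$ with $\mu_b=0$ form a basis of $\HHH^*(F(a,b-1))$. After subtracting from $\xi$ a combination of the $\alpha_{\lambda,\mu}$, we may thus assume that $\iota^*\xi=0$. Then $c_r(\cE^*)\,\xi=\iota_*\iota^*\xi=0$, and we are in the previous situation.
\end{proof}

Exchanging the roles of the two factors gives a second family of generators, which will be needed for the relations.

\begin{lemma}\label{lemspan}
The group $\HHH^*(F(a,b))/(c_r(\cE))$ is generated by the classes $c_\lambda(\cE)\,m_\nu(\cQ)$, for $\lambda\subset a\times(r-1)$ and $\nu\subset b\times(r-1)$.
\end{lemma}

\begin{proof}
For $\xi\in\HHH^*(F)$, Lemma \ref{lemdiag} gives
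\[
\xi=p_{2*}([\Delta]\cdot p_1^*\xi)\equiv\sum_{\lambda,\mu}\Big(\int_F\xi\,\alpha_{\lambda,\mu}\Big)\alpha'_{\lambda,\mu}\pmod{c_r(\cE)}.
\]
This proves the lemma if $b=0$. Let $b\geq1$. For any $\eta\in\HHH^*(F)$ we have
\[
\int_Fc_r(\cE^*)\,\eta\,\alpha_{\lambda,\mu}=\int_{F(a,b-1)}\iota^*\eta\cdot\iota^*\alpha_{\lambda,\mu}.
\]
The classes $\iota^*\alpha_{\lambda,\mu}$ with $\mu_b=0$ form a basis of $\HHH^*(F(a,b-1))$; in particular $\iota^*$ is surjective. By Poincar\'e duality, we can choose $\eta$ so that these integrals take any prescribed integer values for $\mu_b=0$. Hence, after modifying $\xi$ by a multiple of $c_r(\cE)$, we may assume that $\int_F\xi\,\alpha_{\lambda,\mu}=0$ whenever $\mu_b=0$. In the remaining terms of the sum, all the parts of $\mu^\vee$ are at most $r-1$.
\end{proof}

\subsection{An integral basis}

Let us come back to $X$. For a subset $I\subset\{1,\dots,k\}$, we write $x_I^2$ for the list of the $x_i^2$ with $i\in I$. For $0\leq a\leq k$ we define an additive map
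\[
\Phi_a:\Lambda_a\to\Lambda,\qquad \Phi_a(g)=\sum_{\#I=a}\Big(\prod_{i\in I}x_i\Big)\,g(x_I^2,x_{I^c}^2).
\]
It identifies $\Lambda_a$ with the span of the polynomials $m_\kappa$ such that $\kappa$ has exactly $a$ odd parts. Hence
\begin{equation}\label{eqdirect}
\Lambda=\bigoplus_{a=0}^k\Phi_a(\Lambda_a).
\end{equation}
If $p$ is symmetric in all of $u_1,\dots,u_k$, then $\Phi_a(pg)=p(x_1^2,\dots,x_k^2)\,\Phi_a(g)$.

\begin{lemma}\label{lemsplit}
Let $g\in\Lambda_a$ and $g'\in\Lambda_{a'}$. If $a\neq a'$, then $\int_X\Phi_a(g)\Phi_{a'}(g')=0$. If $a=a'$, then
\[
\int_X\Phi_a(g)\,\Phi_a(g')=(-1)^{a(r+1)}\int_{F(a,k-a)}\Psi_a(g)\,\Psi_a(g').
\]
\end{lemma}

\begin{proof}
In the formula of Lemma \ref{lemintX}, only the monomials of $f$ with all exponents even can contribute. The product $\Phi_a(g)\Phi_{a'}(g')$ is a sum over pairs of subsets $(I,I')$, and such monomials appear only when $I=I'$. This proves the first claim. If $a=a'$, the $\binom ka$ pairs $(I,I)$ give the same contribution. Setting $u_i=x_i^2$, we find
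\[
\int_X\Phi_a(g)\Phi_a(g')=\frac1{a!\,(k-a)!}\,[u_1^n\cdots u_k^n]\ u_1\cdots u_a\,gg'\prod_{i\neq j}(u_i-u_j),
\]
and we conclude by Lemma \ref{lemF}.
\end{proof}

\begin{definition}
We set $q_j=h_j(x_1^2,\dots,x_k^2)\in\Lambda$. For $\kappa\subset k\times2r$, let $\kappa^{\mathrm{odd}}$ be the partition formed by the odd parts of $\kappa$. We set
\[
\tau_\kappa=m_{\kappa^{\mathrm{odd}}}(x_1,\dots,x_k)\prod_{i\,:\,\kappa_i\ \mathrm{even}}q_{\kappa_i/2}.
\]
\end{definition}

The polynomial $\tau_\kappa$ is homogeneous of degree $|\kappa|$. We can now prove our first main result.

\begin{theorem}\label{thmbasis}
The classes $\tau_\kappa$, for $\kappa\subset k\times2r$, form a $\ZZ$-basis of $\HHH^*(\SGr(k,2n+1))$. In particular, this ring is generated by the Chern classes of $\cU$.
\end{theorem}

\begin{proof}
Suppose that $\kappa$ has $a$ odd parts $2\lambda_i+1$ and $b=k-a$ even parts $2\mu_j$, zeros included. This gives a bijection between such partitions $\kappa$ and the pairs $\lambda\subset a\times(r-1)$, $\mu\subset b\times r$. Let $g=m_\lambda(u_1,\dots,u_a)\prod_jh_{\mu_j}$. Then $\tau_\kappa=\Phi_a(g)$, and $\Psi_a(g)=(-1)^{|\lambda|}\alpha_{\lambda,\mu}$ by \eqref{eqhj}.

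By Lemma \ref{lemsplit}, the matrix $G=(\int_X\tau_\kappa\tau_{\kappa'})$ is block diagonal. By Proposition \ref{propbasisF}, its $a$-th block is, up to sign, the intersection matrix of a basis of $\HHH^*(F(a,k-a))$. Poincar\'e duality then gives $\det G=\pm1$.

The number of classes $\tau_\kappa$ is $\binom{k+2r}{k}$, which is the rank of $\HHH^*(X)$ by Lemma \ref{lemrankX}. Let $M$ be the square matrix expressing them in some $\ZZ$-basis of $\HHH^*(X)$, and let $G_0$ be the intersection matrix of that basis. Then $\det G=(\det M)^2\det G_0$, so $\det M=\pm1$.
\end{proof}

\begin{corollary}\label{corkernel}
The kernel of $\Lambda\to\HHH^*(X)$ is $\bigoplus_a\Phi_a(\Ker\Psi_a)$. The assignment $\Psi_a(g)\mapsto\Phi_a(g)$ defines an isomorphism of groups
\[
\bigoplus_{a=0}^k\HHH^*(F(a,k-a))\cong\HHH^*(X),
\]
which sends the classes of degree $d$ in the $a$-th summand to classes of degree $2d+a$.
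\end{corollary}

\begin{proof}
The maps $\Lambda\to\HHH^*(X)$ and $\Psi_a$ are surjective, so their kernels are the radicals of the corresponding intersection forms. We conclude by \eqref{eqdirect} and Lemma \ref{lemsplit}.
\end{proof}

\begin{remark}
This isomorphism doubles the degrees. It is thus different from the one given by the Bia{\l}ynicki-Birula decomposition for the first factor of $T$, which only shifts them.
\end{remark}

\begin{remark}
By the Leray--Hirsch theorem, the polynomials $\tau_\kappa$ in the equivariant Chern roots of $\cU^*$ form a basis of $\HHH_T^*(X)$ over $\HHH_T^*(\mathrm{pt})$. Hence the equivariant cohomology is also generated, over $\HHH_T^*(\mathrm{pt})$, by the Chern classes of $\cU$.
\end{remark}

\subsection{A presentation over the integers}

We begin with the relations on the fixed components. Fix $a\geq0$, let $w_1,\dots,w_r$ be variables with $\deg w_j=j$, and set
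\[
Q(u)=u^r+w_1u^{r-1}+\dots+w_r,\qquad S_a=\ZZ[w_1,\dots,w_r][u_1,\dots,u_a]^{\mathfrak S_a}.
\]
For $g\in S_a$, let $\overline g\in S_a$ be obtained by replacing each power $u_i^l$ by its remainder modulo $Q(u_i)$. Let $J_a$ be the intersection of $S_a$ with the ideal $(Q(u_1),\dots,Q(u_a))$ of the full polynomial ring. It is the kernel of the projection $g\mapsto\overline g$. Thus $J_a$ is spanned over $\ZZ[w_1,\dots,w_r]$ by the differences $m_\lambda-\overline{m_\lambda}$, and the ring
\[
B_a=S_a/J_a
\]
is free over $\ZZ[w_1,\dots,w_r]$, with basis the $m_\lambda$ for $\lambda\subset a\times(r-1)$. We define elements $\gamma_j\in B_a$ by
\[
\sum_{j\geq0}\gamma_jz^j=\Big(1-w_1z+\dots+(-1)^rw_rz^r\Big)^{-1}\prod_{i=1}^a(1+u_iz)^{-1},
\]
and for $b\geq-1$ we set
\[
B_{a,b}=B_a/(w_r^d\gamma_j\mid d,j\geq0,\ d+j>b).
\]
Notice that $B_{a,-1}=0$. Consider the homomorphism $S_a\to\HHH^*(F(a,b))$ which sends $w_j$ to $c_j(\cE^*)$ and the $u_i$ to the Chern roots of $\cA$. It is surjective by Proposition \ref{propbasisF}.

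\begin{lemma}\label{lemrelF}
This homomorphism factors through $B_{a,b}$, and it sends $\gamma_j$ to $c_j(\cQ)$.
\end{lemma}

\begin{proof}
We first show that $J_a$ maps to zero; we may assume that $a\geq1$. Let $\pi$ be the bundle of complete flags of $\cA$ over $F(a,b)$, and let $L\subset\pi^*\cA$ be the tautological line bundle, with $c_1(L)=u_1$. A non-zero polynomial $f$ is never proportional to $tf$. Hence multiplication by $t$ is a nowhere vanishing section of $L^*\otimes(\pi^*\cW/L)$, and the top Chern class of this bundle is zero. As $\pi^*\cW/L=\pi^*\cE+\pi^*\cA/L$ in K-theory, this reads
\[
Q(u_1)\prod_{i=2}^a(u_i-u_1)=0.
\]
The group $\mathfrak S_a$ acts on the cohomology of the flag bundle by permuting the $u_i$. Therefore $v=\prod_{i<j\leq a}(u_i-u_j)$ is killed by every $Q(u_i)$. For $g\in J_a$ we get $0=\pi_*(gv)=\pm a!\,g$. Since $\HHH^*(F(a,b))$ is torsion free, $g$ maps to zero.

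The image of $\gamma_j$ is $c_j(\cQ)$, because $c(\cA)c(\cE)c(\cQ)=1$. It remains to see that $c_r(\cE^*)^dc_j(\cQ)=0$ when $d+j>b$. This is clear if $d=0$, and it follows from Lemma \ref{lemsection} if $b=0$. Otherwise the same lemma gives
\[
c_r(\cE^*)^dc_j(\cQ)=\iota_*\big(c_r(\cE^*)^{d-1}c_j(\cQ)\big),
\]
which vanishes by induction on $b$.
\end{proof}

\begin{proposition}\label{proppresF}
The homomorphism $B_{a,b}\to\HHH^*(F(a,b))$ is an isomorphism.
\end{proposition}

\begin{proof}
It is surjective and its target is free of rank $\rho(a,b)$. It is thus enough to show that the group $B_{a,b}$ is generated by $\rho(a,b)$ elements.

For a partition $\nu$, write the monomial symmetric function $m_\nu$ (in infinitely many variables) as a polynomial in the $e_j$, and let $m_\nu[\gamma]\in B_a$ be its value at $e_j=\gamma_j$. We claim that the group $B_a/(w_r)$ is generated by the elements
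\begin{equation}\label{eqgen}
w_{\lambda_1}\cdots w_{\lambda_a}\,m_\nu[\gamma],\qquad\lambda\subset a\times(r-1),\quad\nu_1\leq r-1,
\end{equation}
where $w_0=1$ and $\nu$ has any number of parts. Indeed, fix a degree $N$. In degrees at most $N$, the map $B_a\to\HHH^*(F(a,N))$ sends the $\ZZ$-basis of $B_a$ formed by the products of an $m_\lambda$ with a monomial in the $w_j$ bijectively, up to signs, onto the basis of Proposition \ref{propbasisF}. Hence $B_a/(w_r)$ and $\HHH^*(F(a,N))/(c_r(\cE))$ agree in degree $N$, and the claim follows from Lemma \ref{lemspan}.

If $\nu$ has more than $b$ non-zero parts, then $m_\nu$ belongs to the ideal generated by the $e_j$ with $j>b$, so $m_\nu[\gamma]$ vanishes in $B_{a,b}$. By \eqref{eqgen}, the group $B_{a,b}/(w_r)$ is generated by $\binom{a+r-1}{a}\binom{b+r-1}{b}$ elements. On the other hand, multiplication by $w_r$ induces a surjection $B_{a,b-1}\to w_rB_{a,b}$. By induction on $b$, the group $B_{a,b}$ is generated by
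\[
\binom{a+r-1}{a}\sum_{i=0}^b\binom{i+r-1}{i}=\rho(a,b)
\]
elements.
\end{proof}

\begin{remark}
The ring $B_a$ is a divided power of $\ZZ[w_1,\dots,w_r][u]/(Q)$. Divided powers play a similar role in Larson's description \cite{La} of the integral Chow ring of the stack of vector bundles on $\PP^1$.
\end{remark}

We now transport these relations to $X$. Let $\nu$ be a partition with at most $k$ non-zero parts, all of them odd. In the polynomial $m_\nu(x_1,\dots,x_k)$, replace each power $x_i^l$ by its remainder modulo
\[
x_iQ(x_i^2)=x_i^{2r+1}+w_1x_i^{2r-1}+\dots+w_rx_i,
\]
and then set $w_j=q_j$. We denote the result by $\widetilde m_\nu\in\Lambda$.

\begin{theorem}\label{thmpres}
There is an isomorphism of graded rings
\[
\HHH^*(\SGr(k,2n+1),\ZZ)\cong\ZZ[c_1,\dots,c_k]/I,
\]
where $c_j$ corresponds to $c_j(\cU^*)$, and $I$ is the ideal generated by:
\begin{enumerate}
\item $q_j$, for $j>r$;
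\item $q_r^{\,k+1-j}c_j$, for $0\leq j\leq k$;
\item $m_\nu-\widetilde m_\nu$, for the partitions $\nu$ with at most $k$ non-zero parts, all of them odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\leq a\leq k$ and $b=k-a$. We map $S_a$ to $\Lambda_a$ by $w_j\mapsto h_j$, and we write $e'_j=e_j(u_{a+1},\dots,u_k)$. Let $I_a\subset\Lambda_a$ be the ideal generated by the $h_j$ for $j>r$, by the $h_r^de'_j$ for $d+j>b$, and by the image of $J_a$.

The ring $\Lambda_a$ is generated by the symmetric polynomials in $u_1,\dots,u_k$ together with those in $u_1,\dots,u_a$. Hence $B_a\to\Lambda_a/I_a$ is surjective. It sends $\gamma_j$ to $e'_j$, so it factors through $B_{a,b}$. Moreover $\Psi_a(I_a)=0$ by \eqref{eqhj} and Lemma \ref{lemrelF}. The composition $B_{a,b}\to\Lambda_a/I_a\to\HHH^*(F(a,b))$ is the isomorphism of Proposition \ref{proppresF}, and therefore $I_a=\Ker\Psi_a$. By Corollary \ref{corkernel}, we have to prove that
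\[
I=\bigoplus_a\Phi_a(I_a),
\]
and we know that the right-hand side is an ideal.

This ideal contains the generators of $I$. Indeed
\[
q_j=\Phi_0(h_j),\qquad q_r^{k+1-j}c_j=\Phi_j(h_r^{k+1-j}),\qquad m_\nu-\widetilde m_\nu=\Phi_a(m_\lambda-\overline{m_\lambda}),
\]
where in the last formula $\nu=(2\lambda_1+1,\dots,2\lambda_a+1)$.

Conversely, let us check that $\Phi_a$ sends the multiples of the three kinds of generators of $I_a$ into $I$. Let $g\in\Lambda_a$.
\begin{itemize}
\item For $j>r$ we have $\Phi_a(h_jg)=q_j\Phi_a(g)\in I$.
\item Each monomial of $\Phi_a(e'_jg)$ involves at least $a+j$ variables, so this polynomial lies in the ideal generated by the $c_l$ with $l\geq a+j$. If $d+j>b$, then $d\geq k+1-l$ for all such $l$. Hence $\Phi_a(h_r^de'_jg)=q_r^d\,\Phi_a(e'_jg)\in I$.
\item Since $J_a$ is an ideal of $S_a$, the ideal of $\Lambda_a$ which it generates is spanned by the products $p\cdot(m_\lambda-\overline{m_\lambda})$, with $p$ symmetric in $u_1,\dots,u_k$. The image of such a product is $p(x_1^2,\dots,x_k^2)(m_\nu-\widetilde m_\nu)\in I$.\qedhere
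\end{itemize}
\end{proof}

\begin{remark}
The quotient vanishes above degree $2kr$ and the $c_j$ have degree at most $k$. Thus the finitely many relations of degree at most $2kr+k$ in the list already generate $I$.
\end{remark}

\subsubsection{Inverting small primes}

Away from small primes, the presentation can be shortened. Define $R_d\in\Lambda$ by
\[
R_{2j}=q_j,\qquad R_{2j+1}=\sum_{l=0}^j(x_1^{2l+1}+\dots+x_k^{2l+1})\,q_{j-l}.
\]

\begin{lemma}\label{lemregular}
Over an algebraically closed field of characteristic $0$ or $p>n+1$, the only common zero of $R_{2r+1},\dots,R_{2r+k}$ is $c_1=\dots=c_k=0$.
\end{lemma}

\begin{proof}
At a common zero, consider $E(z)=1+c_1z+\dots+c_kz^k=\prod_i(1+x_iz)$ and the series
\[
H=\sum_jR_{2j}z^{2j}=\prod_i\frac1{1-x_i^2z^2},\qquad
G=\sum_jR_{2j+1}z^{2j+1}=H\sum_i\frac{x_iz}{1-x_i^2z^2}.
\]
Computing logarithmic derivatives, we find $2zE'H=(2G-zH')E$. Let $H_0$ and $G_0$ be the parts of $H$ and $G$ of degree at most $2r$. By hypothesis they agree with $H$ and $G$ modulo $z^{2r+k+1}$. Thus $2zE'H_0-(2G_0-zH_0')E$ is divisible by $z^{2r+k+1}$. As it has degree at most $2r+k$, it is zero, and
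\[
\frac{2zE'}{E}+\frac{zH_0'}{H_0}=\frac{2G_0}{H_0}.
\]
The right-hand side is odd. Taking even parts shows that $E(z)E(-z)H_0(z)$ has zero derivative. This is a polynomial in $z^2$ of degree at most $k+r=n+1$, so it is constant by the assumption on the characteristic. Hence $E=1$.
\end{proof}

\begin{theorem}\label{thmci}
The ring $\HHH^*(X,\ZZ)$ is the quotient of
\[
C=\ZZ[c_1,\dots,c_k]/(R_{2r+1},\dots,R_{2r+k})
\]
by its torsion subgroup, and $C$ has no $p$-torsion for primes $p>n+1$. In particular $\HHH^*(X,\QQ)$ is a complete intersection.
\end{theorem}

\begin{proof}
The polynomials $R_d$ with $d>2r$ vanish on $X$. For $d$ even this is part of Theorem \ref{thmpres}. For $d=2j+1$ with $j\geq r$, we have $R_d=\Phi_1(\sum_lu_1^lh_{j-l})$. The argument of $\Phi_1$ is congruent to $u_1^{j-r}Q(u_1)$ modulo the $h_i$ with $i>r$, so it lies in $I_1$. We obtain a surjection $C\to\HHH^*(X)$. Let $N$ be its kernel; it is a direct summand of the group $C$, because $\HHH^*(X)$ is free.

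Let $K$ be a field as in Lemma \ref{lemregular}. By that lemma the $k$ relations form a regular sequence over $K$, so
\[
\dim_KC\otimes K=\frac{(2r+1)\cdots(2r+k)}{k!}=\binom{k+2r}{k}.
\]
This is the rank of $\HHH^*(X)$, hence $N\otimes K=0$. Each graded piece of $N$ is finitely generated. It is therefore finite, of order prime to every $p>n+1$.
\end{proof}

\begin{example}
Torsion does occur. For $k=1$ the only relation is $R_{2n+1}=(n+1)c_1^{2n+1}$. For $k=n=3$ we have $R_3=2c_1^3-5c_1c_2+3c_3$, so in characteristic $3$ the polynomials $R_3,R_4,R_5$ vanish on the whole line $c_1=c_2=0$.
\end{example}

\subsection{The case $k=n$}

To conclude, we make everything explicit for $X=\SGr(n,2n+1)$, which has dimension $2n$ and index $3$. Here $r=1$. Writing $q=q_1=c_1^2-2c_2$, the basis of Theorem \ref{thmbasis} consists of the classes
\[
q^ic_a,\qquad i,a\geq0,\quad i+a\leq n.
\]
We set $c_a=0$ for $a<0$ and for $a>n$.

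\begin{lemma}\label{lemmax}
If $r=1$, then $F(a,b)\cong\PP^b$. Denoting the hyperplane class by $\zeta$, we have $c_1(\cE^*)=\zeta$ and $c_j(\cQ)=\binom{a+j}{j}\zeta^j$.
\end{lemma}

\begin{proof}
The morphism $\PP(P_b)\to F(a,b)$ which sends $f$ to $(fP_{a-1},fP_a)$ is injective. Its target is smooth of dimension $b$, and it is connected by Proposition \ref{propbasisF}. Hence the morphism is an isomorphism. Under it $\cA=\cO(-1)^{\oplus a}$ and $\cW=\cO(-1)^{\oplus(a+1)}$, so $c(\cE)=1-\zeta$ and $c(\cQ)=(1-\zeta)^{-a-1}$.
\end{proof}

\begin{theorem}\label{thmmax}
The ring $\HHH^*(\SGr(n,2n+1),\ZZ)$ is the quotient of $\ZZ[q,c_1,\dots,c_n]$ by the relations $q^ic_a=0$ for $i+a>n$, and
\[
c_a\,c_{a'}=\sum_{j=0}^{\min(a,a')}\frac{(a+a'-j)!}{j!\,(a-j)!\,(a'-j)!}\ q^j\,c_{a+a'-2j},\qquad1\leq a,a'\leq n.
\]
The basis $\{q^ic_a\}$ is self-dual: the dual of $q^ic_a$ is $q^{n-a-i}c_a$.
\end{theorem}

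\begin{proof}
We have $q^ic_a=\Phi_a(h_1^i)$, and $\Psi_a(h_1^i)=\zeta^i$ on $\PP^{n-a}$. The first relations and the duality follow from Corollary \ref{corkernel} and Lemma \ref{lemsplit}.

For $j+l\leq n$ we have $m_{(2^j,1^l)}=\Phi_l(e_j(u_{l+1},\dots,u_n))$. By Lemma \ref{lemmax} and Corollary \ref{corkernel}, we get on $X$
\[
m_{(2^j,1^l)}=\binom{l+j}{j}\,q^jc_l .
\]
For $j+l>n$ both sides vanish. The product formula is obtained by substituting this into the identity of symmetric polynomials
\[
e_a\,e_{a'}=\sum_j\binom{a+a'-2j}{a-j}\,m_{(2^j,1^{a+a'-2j})}.
\]
Finally, the stated relations express every monomial in $q,c_1,\dots,c_n$ in terms of the basis, so there are no further relations.
\end{proof}

\begin{corollary}[Chevalley formula]
On $\SGr(n,2n+1)$, the product with the hyperplane class is given by
\[
c_1\cdot q^ic_a=(a+1)\,q^ic_{a+1}+a\,q^{i+1}c_{a-1}.
\]
\end{corollary}

\begin{remark}
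By this formula, $\int_Xc_1^{2n}$ is a weighted count of the Dyck paths of length $2n$, in which each step between the heights $h-1$ and $h$ has weight $h$. This count is the secant number $1,5,61,1385,\dots$ (see \cite{Fl}). The unweighted count is the Catalan number, which is the degree of $\Gr(n,n+2)$. So for $n\geq2$ the two varieties have the same Betti numbers but non-isomorphic integral cohomology rings.
\end{remark}

\begin{example}[$\SGr(3,7)$]
For the sixfold studied in \cite{Ku}, the products of the Chern classes are
\[
\begin{array}{lll}
c_1^2=2c_2+q, & c_1c_2=3c_3+2qc_1, & c_1c_3=3qc_2,\\[2pt]
c_2^2=6qc_2+q^2, & c_2c_3=3q^2c_1, & c_3^2=q^3,
\end{array}
\]
and $qc_3=q^2c_2=q^3c_1=q^4=0$. The degrees of the ten basis classes in the Pl\"ucker embedding are:
\[
\begin{array}{cccccccccc}
1&c_1&c_2&q&c_3&qc_1&qc_2&q^2&q^2c_1&q^3\\ \hline
61&61&28&5&6&5&2&1&1&1
\end{array}
\]
\end{example}

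\end{document}
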